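\documentclass[reqno]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\dv}{div}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Sharp Hessian estimates for degenerate fully nonlinear equations]{Sharp interior Hessian estimates for degenerate fully nonlinear elliptic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove integrability estimates for the Hessian, with no gradient weight, of viscosity solutions to $|Du|^\gamma F(D^2u)=f$. If $f\in C^\gamma$, then for every uniformly elliptic $F$ the solution is twice differentiable almost everywhere and $D^2u\in L^\delta$. Both conclusions fail for data in $C^\beta$ with $\beta<\gamma$. For every $F$ in the plane, and for the Laplacian in every dimension, we obtain $u\in W^{2,q}$ in the optimal range $q<1+1/\gamma$. These results need no sign condition on $f$. When $f$ is Lipschitz and does not vanish, we also reach the weak type endpoint and show that the critical set has locally finite $(n-1)$-dimensional measure.
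\end{abstract}

\maketitle

\section{Introduction}
\label{sec1}
This paper concerns the second derivatives of viscosity solutions to
\begin{align}\label{PDE}
|Du|^\gamma F(D^2u)=f\quad\text{in }B_1,
\end{align}
where $\gamma>0$, $n\geq2$, and $F$ is uniformly elliptic with constants $0<\lambda\leq\Lambda$ and $F(0)=0$. Two exponents occur throughout:
$$\alpha=\frac1{1+\gamma},\qquad q_*=1+\frac1\gamma=\frac1{1-\alpha}.$$
The following examples should be kept in mind.
\begin{enumerate}
\item The equation $|Du|^\gamma\Delta u=f$. When $f$ is a suitable constant it has the solution $|x_1|^{1+\alpha}$, whose Hessian belongs to weak $L^{q_*}$ but not to $L^{q_*}$.
\item The $p$-Poisson equation with $p=\gamma+2$,
\begin{align}\label{pLap}
\dv(|Du|^{p-2}Du)=f\quad\text{in }B_1.
\end{align}
It is not of the form \eqref{PDE}, but it has the same scaling and satisfies the same extremal inequalities.
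\end{enumerate}

The first order theory of these equations is well developed. Imbert and Silvestre \cite{IS} showed that solutions of \eqref{PDE} with bounded $f$ have H\"older continuous gradients. Ara\'ujo, Ricarte and Teixeira \cite{ART} obtained the optimal exponent $\alpha$ when the equation $F(D^2h)=0$ has $C^{1,1}$ estimates, and Kim and Lee \cite{KL} treated unbounded data. For \eqref{pLap}, the optimal exponent was recently established by Lee and Oh \cite{LO}.

At second order, the case $\gamma=0$ is covered by the $W^{2,\delta}$ estimate of Lin \cite{Lin} and the $W^{2,q}$ theory of Caffarelli \cite{Caf,CC}. Li and Li \cite{LL} extended the $W^{2,\delta}$ estimate to the singular range $\gamma<0$. For $\gamma>0$, Byun, Kim and Oh \cite{BKO} proved a $W^{1,\delta}$ estimate for $|Du|^\gamma Du$ with $f\in L^n$. This controls $|Du|^\gamma D^2u$, and the weight vanishes exactly where the Hessian is expected to be large. They pointed out that no integrability result for $D^2u$ itself was available for degenerate fully nonlinear equations. For $F=\tr$ and small $\gamma$, a $W^{2,2}$ estimate is contained in the work of Attouchi and Ruosteenoja \cite{AR}.

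More is known in divergence form, where the equation can be differentiated and integrated by parts. We refer to \cite{Lou,CM,DKM} for Sobolev estimates of $|Du|^{p-2}Du$, and to \cite{SST} for recent results of higher order. For positive and sufficiently regular sources, Damascelli and Sciunzi \cite{DS} proved that $|Du|^{-s}$ is integrable for $s<p-1$, which gives $u\in W^{2,q}$ for $q<q_*$ when $p\geq3$. These methods do not apply to a general operator $F$.

We determine the H\"older regularity of $f$ that is needed for an estimate of $D^2u$. For $\beta>0$ and $k=\lceil\beta\rceil-1$ we write $C^\beta=C^{k,\beta-k}$ and $[f]_\beta=[D^kf]_{C^{0,\beta-k}}$. For $u\in C^1(\Omega)$ and $x\in\Omega$ we put
$$\Theta(u,\Omega)(x)=\inf\Big\{M\geq0:\ |u(y)-u(x)-Du(x)\cdot(y-x)|\leq\frac M2|y-x|^2\ \text{ for all }y\in\Omega\Big\},$$
and we abbreviate $\Theta=\Theta(u,B_1)$. We call a constant universal if it depends only on $n,\lambda,\Lambda$ and $\gamma$. Our first result holds for all operators.

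\begin{thm}\label{main1}
Let $u\in C(\overline B_1)$ be a viscosity solution of \eqref{PDE}, or a weak solution of \eqref{pLap}, with $f\in C^\gamma(\overline B_1)$. Then $u$ is twice differentiable almost everywhere in $B_{1/2}$, and
$$\norm{D^2u}_{L^\delta(B_{1/2})}+\norm{\Theta}_{L^\delta(B_{1/2})}\leq C\left(\norm u_{L^\infty(B_1)}+\norm f_{C^\gamma(B_1)}^{\alpha}\right),$$
where $\delta>0$ and $C$ are universal.
\end{thm}

The second result gives genuine Sobolev regularity. In cases (a) and (b) it reaches every exponent allowed by the example $|x_1|^{1+\alpha}$.

\begin{thm}\label{main2}
Let $u\in C(\overline B_1)$ be a viscosity solution of \eqref{PDE} with $f\in C^\gamma(\overline B_1)$. Assume one of the following:
\begin{enumerate}
\item[(a)] $n=2$ and $1<q<q_*$;
\item[(b)] $F(X)=\tr X$ and $1<q<q_*$;
\item[(c)] $F$ is concave, $f\geq0$, and $q=1+\varepsilon$, where $\varepsilon>0$ is a small universal constant.
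\end{enumerate}
Then $u\in W^{2,q}(B_{1/2})$, and
$$\norm u_{W^{2,q}(B_{1/2})}\leq C\left(\norm u_{L^\infty(B_1)}+\norm f_{C^\gamma(B_1)}^{\alpha}\right),$$
where $C$ depends only on $n,\lambda,\Lambda,\gamma$ and $q$.
\end{thm}

In case (a) the operator need not be convex, concave or differentiable, and $f$ may change sign or vanish on an arbitrary closed set. The hypothesis $f\in C^\gamma$ cannot be lowered in either theorem.

\begin{thm}\label{counter}
Let $0<\beta<\gamma$. There are $f\in C^\beta(\overline B_1)$ and a viscosity solution $u\in C^1(\overline B_1)$ of $|Du|^\gamma\Delta u=f$, which also solves \eqref{pLap} with source $(1+\gamma)f$, such that
\begin{enumerate}
\item[(i)] $u$ fails to be twice differentiable on a subset of $B_{1/2}$ of positive measure;
\item[(ii)] $\int_{B_{1/2}\cap\{Du\neq0\}}|D^2u|^\delta\,dx=\infty$ for every $\delta>0$.
\end{enumerate}
\end{thm}

The exponent $q_*$ comes from the following sharp bound on the set where the gradient is small.

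\begin{thm}\label{small}
Assume that $n=2$ or $F(X)=\tr X$. Let $u$ be a viscosity solution of \eqref{PDE} with $|f|\geq1/K$ and $\norm u_{L^\infty(B_1)}+\norm f_{C^{0,1}(B_1)}\leq K$. Then $\Theta\leq C|Du|^{-\gamma}$ in $B_{1/2}$, and
\begin{align}\label{smallest}
|\{x\in B_{1/2}:|Du(x)|\leq t\}|\leq Ct^{1+\gamma}\quad\text{for all }t>0,
\end{align}
where $C$ depends only on $n,\lambda,\Lambda,\gamma$ and $K$.
\end{thm}

\begin{cor}\label{endpoint}
In the setting of Theorem \ref{small}, $D^2u\in L^{q_*,\infty}(B_{1/2})$, and the critical set $\{Du=0\}$ has locally finite $(n-1)$-dimensional Hausdorff measure.
\end{cor}

Some restriction on $F$ or $n$ is necessary in Theorem \ref{main2}. The singular solutions of Nadirashvili and Vl\u adu\c t \cite{NV} in $\mathbb R^5$ have any prescribed homogeneity in $(1,2)$, so the range $q<q_*$ fails for general $F$ when $n=5$ and $\gamma<1/4$, even with $f=0$. We do not know whether this range holds for all convex or concave $F$ when $n\geq3$. Our proof reduces that question to the local integrability of $|Du|^{-s}$, $s<1+\gamma$, for nonvanishing polynomial sources.

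Let us describe the method. The seminorm $[f]_\gamma$ is invariant under the quadratic rescaling $u(rx)/r^2$. This rescaling enlarges $f$ itself by the factor $r^{-\gamma}$, but the equation prevents any actual growth: a bound for the rescaled gradient forces a bound for the rescaled source (Lemma \ref{data}). This is why no information about the zero set of $f$ is needed. We then split the dyadic cubes into regular ones, where the equation is uniformly elliptic, and critical ones. A packing lemma for critical cubes gives Theorem \ref{main1}. For Theorem \ref{main2} we add a compactness argument in the spirit of \cite{Caf}, which replaces $f$ by a polynomial.

To prove Theorem \ref{small} in the plane, we compare $D^2u$ at each point with a matrix that is diagonal in the frame of the gradient and gives $F$ the same value. Their difference has nonpositive determinant. We choose this matrix so that the resulting inequality bounds $t^{-1-\gamma}$ on $\{2t\leq|Du|\leq3t\}$ by a sum of two null Lagrangians. The use of the sign and the divergence structure of planar Hessian determinants is classical; see \cite{Nir}, and \cite{KZZ} for the infinity Laplacian. For $F=\tr$ we use instead a weighted Bochner identity, a nondivergence counterpart of the computation in \cite{DS}.

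Section \ref{sec2} collects the known estimates and normalizes the problem. Section \ref{sec3} reduces Theorems \ref{main1} and \ref{main2} to a statement about critical cubes, Theorem \ref{critical}. Theorem \ref{small} is proved in Section \ref{sec4}, Theorem \ref{critical} in Section \ref{sec5}, and Theorem \ref{counter} in Section \ref{sec6}.

\section{Preliminaries}
\label{sec2}
Let $\mathcal P^\pm$ be the Pucci operators with constants $\lambda,\Lambda$. Uniform ellipticity means that
$$\mathcal P^-(X-Y)\leq F(X)-F(Y)\leq\mathcal P^+(X-Y)$$
for all symmetric matrices $X,Y$. Viscosity solutions are defined as in \cite{IS,BKO}. Solutions of \eqref{PDE} satisfy
\begin{align}\label{ineq}
|Du|^\gamma\mathcal P^-(D^2u)\leq f\leq|Du|^\gamma\mathcal P^+(D^2u)
\end{align}
in the viscosity sense. So do weak solutions of \eqref{pLap} with continuous $f$, with $\lambda=1$ and $\Lambda=p-1$; see \cite{JJ}.

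If $u$ solves \eqref{PDE} and $M,r>0$, then
\begin{align}\label{scale}
v(y)=\frac{u(x_0+ry)-u(x_0)}{Mr^2}\quad\text{solves}\quad|Dv|^\gamma F_M(D^2v)=g(y):=\frac{f(x_0+ry)}{M^{1+\gamma}r^\gamma},
\end{align}
where $F_M(X)=F(MX)/M$. The operator $F_M$ has the same ellipticity constants as $F$, and it inherits concavity or equality with the trace. The same scaling applies to \eqref{pLap}. Note that $[g]_\gamma\leq M^{-1-\gamma}[f]_\gamma$ for every $r$.

We will refer to the condition
\begin{equation}\tag{E}
n=2,\quad\text{or $F$ is convex or concave.}
\end{equation}
Under (E), the equation $F(D^2h)=0$ has universal interior $C^{2,\bar\alpha}$ estimates, by the theorems of Nirenberg and of Evans and Krylov; see \cite{Nir,CC,FR}. We use the following known results.

\begin{lem}\label{grad}
Let $u$ solve \eqref{PDE} or \eqref{pLap} with $f$ continuous and $\norm u_{L^\infty(B_1)}+\norm f_{L^\infty(B_1)}\leq K$.
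\begin{enumerate}
\item[(i)] \textup{(\cite{IS,DiB,Tol})} We have $u\in C^1(B_1)$ and $\norm{Du}_{C^{\alpha_0}(B_{7/8})}\leq C(K)$ for a universal $\alpha_0>0$.
\item[(ii)] \textup{(\cite{ART})} If $u$ solves \eqref{PDE} and \textup{(E)} holds, then $\norm{Du}_{C^\alpha(B_{7/8})}\leq C(K)$.
\item[(iii)] \textup{(\cite[Lemma 6]{IS})} If $u$ solves \eqref{PDE} with $f=0$, then $F(D^2u)=0$ in the viscosity sense.
\end{enumerate}
\end{lem}

\begin{lem}[{\cite[Chapters 7 and 8]{CC}}]\label{unif}
Let $v\in C^1(B_1)$ with $|v|\leq K$.
\begin{enumerate}
\item[(i)] If $\mathcal P^+(D^2v)\geq-K$, then $v$ is touched from above by a paraboloid at almost every point. If also $\mathcal P^-(D^2v)\leq K$, then $|\{\Theta(v,B_1)>t\}\cap B_{1/2}|\leq C(K)t^{-\delta_0}$ for a universal $\delta_0>0$.
\item[(ii)] If \textup{(E)} holds and $F(D^2v)=g$ with $\norm g_{C^\beta(B_{7/8})}\leq K$, $0<\beta\leq1$, then $v\in C^2(B_{7/8})$ and $\norm v_{C^2(B_{3/4})}\leq C(K,\beta)$.
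\end{enumerate}
\end{lem}

The next lemma shows that the solution controls the lower order part of the source.

\begin{lem}\label{data}
Let $u\in C^1(B_1)$ satisfy \eqref{ineq} with $|Du|\leq1$ and $[f]_\gamma\leq1$ in $B_1$. Then $\norm f_{C^\gamma(B_1)}\leq C$ for a universal $C$.
\end{lem}

\begin{proof}
Let $P$ be the Taylor polynomial of $f$ at $0$ of order $\lceil\gamma\rceil-1$, so that $\norm{f-P}_{C^\gamma(B_1)}\leq C_1$. Choose $z\in\overline B_{1/2}$ with $\mu:=|P(z)|=\max_{\overline B_{1/2}}|P|$. All norms on polynomials of this degree are equivalent. Hence it suffices to bound $\mu$, and $|P|\geq\mu/2$ in $B_\rho(z)$ for a universal $\rho\in(0,1/4)$.

We may assume that $\mu>4C_1$ and, after changing the signs of $u$ and $f$, that $P(z)>0$. Then $f\geq\mu/4$ in $B_\rho(z)$. Since $|Du|\leq1$, the function $u(x)-\frac2\rho|x-z|^2$ attains its maximum over $\overline B_\rho(z)$ at an interior point. At that point the test function has gradient of length at most $1$ and Hessian $\frac4\rho I$. Thus \eqref{ineq} gives $\mu/4\leq4n\Lambda/\rho$.
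\end{proof}

Finally, divide $u$ by a large universal multiple of $\norm u_{L^\infty(B_1)}+\norm f_{C^\gamma(B_1)}^\alpha$ and apply Lemma \ref{grad}(i). This shows that it is enough to prove Theorems \ref{main1} and \ref{main2}, with a constant on the right-hand side, under the normalization
\begin{align}\label{normal}
\norm u_{L^\infty(B_1)}\leq1,\qquad\norm{Du}_{L^\infty(B_{7/8})}\leq1,\qquad[f]_\gamma\leq1.
\end{align}
We assume \eqref{normal} in Sections \ref{sec3} and \ref{sec5}.

\section{The relation between critical cubes and $D^2u$}
\label{sec3}
Fix the generation of half-open dyadic cubes whose diameter $r_0$ lies in $(1/32,1/16]$. The cubes of this generation that meet $B_{3/4}$ are called top cubes. Let $\mathcal D$ consist of the top cubes and all their dyadic subcubes. For $Q\in\mathcal D$ with center $x_Q$ and diameter $r_Q$, put
$$Q^*=B_{r_Q}(x_Q)\subset B_{7/8},\qquad N(Q)=\frac1{r_Q}\sup_{Q^*}|Du|.$$
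Then $N(Q)\leq1/r_Q$, so $N\leq32$ on top cubes. If $Q'\subsetneq Q$, then
\begin{align}\label{nest}
(Q')^*\subset B_{3r_Q/4}(x_Q)\qquad\text{and}\qquad N(Q')\leq\frac{r_Q}{r_{Q'}}N(Q).
\end{align}
By the rescaling of $u$ on $Q$ at level $M$ we mean the function $v$ in \eqref{scale} with $x_0=x_Q$ and $r=r_Q$. If $M\geq\max\{N(Q),1\}$, then Lemmas \ref{data} and \ref{grad}(i) give
\begin{align}\label{resc}
\norm{Dv}_{L^\infty(B_1)}\leq1,\qquad[g]_{\gamma}\leq M^{-1-\gamma},\qquad\norm g_{C^\gamma(B_1)}+\norm{Dv}_{C^{\alpha_0}(B_{7/8})}\leq C.
\end{align}

\begin{defn}
A cube $Q\in\mathcal D$ is \emph{regular} if
$$r_Q+\osc_{Q^*}|Du|<\inf_{Q^*}|Du|,$$
and \emph{critical} otherwise. Let $\mathcal W$ be the family of maximal regular cubes, and set
$$\mathcal N(x)=\sup\big(\{32\}\cup\{N(Q):x\in Q,\ Q\text{ is critical}\}\big).$$
\end{defn}

If $Q$ is regular, then $N(Q)>1$ and $\sup_{Q^*}|Du|<2\inf_{Q^*}|Du|$, and every cube $Q'$ with $(Q')^*\subset Q^*$ is regular too. The cubes of $\mathcal W$ are disjoint and cover $B_{3/4}\cap\{Du\neq0\}$. By \eqref{nest},
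\begin{align}\label{NW}
N(W)\leq2\mathcal N(x)\quad\text{for }x\in W\in\mathcal W.
\end{align}
The main estimate on critical cubes is the following. It will be proved in Section \ref{sec5}.

\begin{thm}\label{critical}
Assume \eqref{normal}.
\begin{enumerate}
\item[(i)] In the setting of Theorem \ref{main1}, $|\{\mathcal N>t\}\cap B_{1/2}|\leq Ct^{-\sigma}$ for all $t>0$, where $\sigma>0$ and $C$ are universal.
\item[(ii)] In the setting of Theorem \ref{main2}, $\int_{B_{1/2}}\mathcal N^q\,dx\leq C(n,\lambda,\Lambda,\gamma,q)$.
\end{enumerate}
\end{thm}

The Hessian is related to $\mathcal N$ as follows.

\begin{lem}\label{theta}
Let $x\in B_{1/2}$. If $Du(x)=0$, then $\Theta(x)\leq C\mathcal N(x)$. If $x\in W\in\mathcal W$, then
$$\Theta(x)\leq C\mathcal N(x)+\Theta(u,W^*)(x).$$
Moreover, for every $W\in\mathcal W$ and $t>0$,
\begin{align}\label{local}
|\{\Theta(u,W^*)>t\}\cap W|\leq C|W|\big(N(W)/t\big)^{\delta_0}.
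\end{align}
If $u$ solves \eqref{PDE} and \textup{(E)} holds, then $\Theta(u,W^*)\leq CN(W)$ in $W$.
\end{lem}

\begin{proof}
Let $y\in B_1\setminus\{x\}$, $d=|y-x|$, and $e=|u(y)-u(x)-Du(x)\cdot(y-x)|$. If $d\geq r_0/2$, then $e\leq Cd^2$ by \eqref{normal}. Otherwise take the cube $Q\ni x$ with $r_Q/4\leq d<r_Q/2$. The segment $[x,y]$ lies in $Q^*$. If $Q$ is critical, then $e\leq2N(Q)r_Qd\leq8\mathcal N(x)d^2$. If $Q$ is regular, then $Du(x)\neq0$ and $y\in W^*$, where $x\in W\in\mathcal W$. This proves the first two assertions.

Let $v$ be the rescaling of $u$ on $W$ at level $N(W)>1$. It satisfies \eqref{resc} and $|Dv|>1/2$ in $B_1$. Every test function has the gradient of $v$ at the contact point, so $\mathcal P^-(D^2v)\leq C$ and $\mathcal P^+(D^2v)\geq-C$. The cube $W$ corresponds to a subset of $\overline B_{1/2}$, and Lemma \ref{unif}(i) gives \eqref{local}. For \eqref{PDE} we have $F_{N(W)}(D^2v)=g|Dv|^{-\gamma}$, and the right-hand side has a universal H\"older bound in $B_{7/8}$. The last assertion follows from Lemma \ref{unif}(ii).
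\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}, assuming Theorem \ref{critical}]
Let $t\geq1$. By Lemma \ref{theta} and \eqref{NW}, a point of $B_{1/2}$ where $\Theta>Ct$ either satisfies $\mathcal N>\sqrt t$, or lies in a cube $W\in\mathcal W$ with $N(W)\leq2\sqrt t$ and satisfies $\Theta(u,W^*)>t$. Hence
$$|\{\Theta>Ct\}\cap B_{1/2}|\leq Ct^{-\sigma/2}+Ct^{-\delta_0/2}\sum_{W\in\mathcal W}|W|\leq Ct^{-\min\{\sigma,\delta_0\}/2}.$$
This bounds $\Theta$ in $L^\delta(B_{1/2})$ for $\delta=\min\{\sigma,\delta_0\}/4$.

Now let $G=\{\Theta\leq t\}\cap B_{1/2}$. Taking envelopes of the tangent paraboloids at the points of $G$, we find a semiconvex function $u_-$ and a semiconcave function $u_+$ such that $u_-\leq u\leq u_+$, with equality on $G$. By Alexandrov's theorem both have second order expansions almost everywhere. At density points of $G$ the two expansions coincide. Thus $u$ is twice differentiable almost everywhere in $G$. Letting $t\to\infty$ and using $|D^2u|\leq C\Theta$, we finish the proof.
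\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}, assuming Theorem \ref{critical}]
Condition (E) holds in all three cases. Lemma \ref{theta} and \eqref{NW} give $\Theta\leq C\mathcal N$ in $B_{1/2}$, so $\norm\Theta_{L^q(B_{1/2})}\leq C$. The second difference quotients of $u$ are bounded pointwise by $\Theta$. Since $q>1$, it follows that $\norm u_{W^{2,q}(B_{1/2})}\leq C$; see \cite[Proposition 1.1]{CC}.
\end{proof}

\section{Proof of Theorem \ref{small}}
\label{sec4}
In this section we write $w=|Du|$. Where $w>0$, we write $\nu=Du/w$ and $S=D^2u$. We begin with a weaker estimate, valid for all concave operators.

\begin{lem}\label{concave}
Let $F$ be concave, and let $u$ solve \eqref{PDE} with $f$ continuous and positive. Then $w^{-\gamma}\in L^1_{\loc}(B_1)$.
\end{lem}

\begin{proof}
A supergradient $A$ of $F$ at $0$ satisfies $\lambda I\leq A\leq\Lambda I$ and $F(X)\leq\tr(AX)$ for all $X$. For $L>0$ the function $g_L=\min\{fw^{-\gamma},L\}$ is continuous. A test function $\psi$ that touches $u$ from above satisfies $|D\psi|^\gamma F(D^2\psi)\geq f>0$ at the contact point, and so $\tr(AD^2\psi)\geq g_L$ there. Thus $\tr(AD^2u)\geq g_L$ in the viscosity sense, and therefore in the sense of distributions, because $A$ is constant. For $0\leq\chi\in C_c^\infty(B_1)$ we get $\int g_L\chi\leq\int u\tr(AD^2\chi)$. Now let $L\to\infty$.
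\end{proof}

\begin{proof}[Proof of Theorem \ref{small}]
Replacing $u$ by $-u$ and $F(X)$ by $-F(-X)$ if necessary, we assume that $f>0$. In this proof the constants may depend on $K$. Fix $\chi\in C_c^\infty(B_{3/4})$ with $0\leq\chi\leq1$ and $\chi=1$ in $B_{1/2}$. Fix also a smooth function $\zeta$ with $\zeta=0$ on $(-\infty,1]$, $\zeta=1$ on $[4,\infty)$, and $\zeta'>0$ on $(1,4)$.

\textbf{Step 1.} We show that $u\in C^2(B_{3/4}\cap\{w>0\})$ and that
\begin{align}\label{point}
|S|\leq C\Theta\leq Cw^{-\gamma}\quad\text{in }B_{3/4}\cap\{w>0\}.
\end{align}
Let $x\in B_{3/4}$ with $w_0=w(x)>0$, and put $\rho=cw_0^{1+\gamma}$. By Lemma \ref{grad}(ii), for small $c$ we have $\rho\leq1/8$ and $|Du-Du(x)|\leq w_0/2$ in $B_\rho(x)$. The function $v(y)=(u(x+\rho y)-u(x))/(\rho w_0)$ solves
$$F_{w_0/\rho}(D^2v)=cf(x+\rho y)|Dv|^{-\gamma}\quad\text{in }B_1,$$
and the right-hand side is bounded in $C^\alpha(B_1)$. By Lemma \ref{unif}(ii), $|D^2u|\leq Cw_0/\rho\leq Cw_0^{-\gamma}$ in $B_{\rho/2}(x)$. For $|y-x|\geq\rho/2$,
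$$|u(y)-u(x)-Du(x)\cdot(y-x)|\leq C|y-x|^{1+\alpha}\leq C\rho^{\alpha-1}|y-x|^2\leq Cw_0^{-\gamma}|y-x|^2.$$
This proves \eqref{point}.

We also note that $w>0$ almost everywhere. Indeed, a test function that touches $u$ from above must have nonzero gradient and $F(D^2\psi)>0$. Hence $\mathcal P^+(D^2u)\geq0$, and by Lemma \ref{unif}(i) such a test function exists at almost every point.

\textbf{Step 2.} We prove \eqref{smallest} when $n=2$. Fix $t>0$ and let $H(s)=\zeta(s/t)$. For $\xi\in\mathbb R^2$ with $|\xi|>t$, put $e=\xi/|\xi|$ and
$$a(\xi)=\frac{H(|\xi|)}{|\xi|}>0,\qquad b(\xi)=H'(|\xi|)\geq0,\qquad Y(\xi)=a\,e\otimes e+b\,e^\perp\otimes e^\perp.$$
By ellipticity, $s\mapsto F(sY)$ is increasing, with slope between $\lambda(a+b)$ and $\Lambda(a+b)$. So there is a unique number $\phi(\xi,x)>0$ such that
\begin{align}\label{phi}
F\left(\frac{Y(\xi)}{\phi(\xi,x)}\right)=f(x)|\xi|^{-\gamma},\qquad\text{and}\qquad\lambda(a+b)\leq\phi f|\xi|^{-\gamma}\leq\Lambda(a+b).
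\end{align}
Set $\phi=0$ for $|\xi|\leq t$. Then $\phi$ is continuous. The slope bound also gives
$$\lambda(a+b)\left|\frac1{\phi(\xi,x)}-\frac1{\phi(\xi,x')}\right|\leq K|x-x'||\xi|^{-\gamma}\quad\text{for }|\xi|>t.$$
Since $a+b\leq C/|\xi|$, we obtain, with $C$ independent of $t$,
\begin{align}\label{phib}
\phi(\xi,x)\leq C|\xi|^{\gamma-1},\qquad|\phi(\xi,x)-\phi(\xi,x')|\leq C|\xi|^{\gamma-1}|x-x'|.
\end{align}

Now evaluate $a,b,Y,\phi$ at $\xi=Du(x)$, where $w(x)>t$. The equation and \eqref{phi} say that $F(S)=F(Y/\phi)$. Hence $S-Y/\phi$ is neither positive nor negative definite. Since $n=2$,
$$0\geq\phi\det\left(S-\frac Y\phi\right)=\phi\det S-\cof Y:S+\frac{ab}\phi.$$
Moreover $\cof Y:S=b\,\nu\cdot S\nu+a\,\nu^\perp\cdot S\nu^\perp=\dv(H(w)\nu)$. Therefore
\begin{align}\label{key2d}
\frac{ab}{\phi}\,\mathbf 1_{\{w>t\}}\leq\dv\big(H(w)\nu\big)-\phi(Du,x)\det S\quad\text{in }B_{3/4},
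\end{align}
where all terms are understood to vanish on $\{w\leq t\}$. The field $H(w)\nu$ is $C^1$ and has length at most $1$, so $\int\chi\dv(H(w)\nu)\leq C$. We claim that also
\begin{align}\label{null}
\left|\int\chi\,\phi(Du,x)\det S\,dx\right|\leq C.
\end{align}
By mollification, it suffices to prove this for smooth $\phi$ that satisfy \eqref{phib} and vanish for $|\xi|\leq t/2$. Put
$$\Phi(\xi,x)=\xi\int_0^1\phi(s\xi,x)\,s\,ds.$$
Then $\dv_\xi\Phi=\phi$ and $|\Phi|+|D_x\Phi|\leq C|\xi|^\gamma$. The field $\chi\Phi(Du,x)$ is $C^1$ with compact support in $B_{3/4}\cap\{w>0\}$. In that set the rows of $\cof S$ are divergence free in the sense of distributions, and $S\cof S=(\det S)I$. Consequently
$$\int\chi\,\phi(Du,x)\det S\,dx=-\int\sum_{i,j}(\cof S)_{ij}\big(\Phi^i\,\partial_j\chi+\chi\,\partial_{x_j}\Phi^i\big)\,dx.$$
The last integrand is bounded by $Cw^{-\gamma}w^\gamma=C$, thanks to \eqref{point}. This proves \eqref{null}.

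On $\{2t\leq w\leq3t\}$ we have $a,b\geq c/t$ and $\phi\leq Ct^{\gamma-1}$, so $ab/\phi\geq ct^{-1-\gamma}$. Integrating \eqref{key2d} against $\chi$ gives
$$|\{2t\leq w\leq3t\}\cap B_{1/2}|\leq Ct^{1+\gamma}.$$
Summing over the levels $(2/3)^jt$, and recalling that $w>0$ almost everywhere, we obtain \eqref{smallest}.

\textbf{Step 3.} We prove \eqref{smallest} when $F=\tr$. In $B_{3/4}\cap\{w>0\}$ we have $\Delta u=g:=fw^{-\gamma}$. The function $g$ is locally Lipschitz in this set, so $u\in W^{3,2}_{\loc}$ there. Put $s=\nu\cdot S\nu$ and
$$Z=w^\gamma Dw+\gamma f\nu.$$
Since $Dw=S\nu$, \eqref{point} gives $|Z|\leq C$. We have $\dv\nu=(g-s)/w$ and
$$w\Delta w=|S|^2-|S\nu|^2+Du\cdot Dg=|S|^2-|S\nu|^2-\gamma gs+w^{1-\gamma}\nu\cdot Df.$$
It follows that
\begin{align*}
\dv Z&=w^{\gamma-1}\big(|S|^2-|S\nu|^2+\gamma|S\nu-g\nu|^2\big)+(1+\gamma)\nu\cdot Df\geq\gamma w^{\gamma-1}(g-s)^2-C,\\
Z\cdot Dw&=w^\gamma\big(|S\nu|^2+\gamma gs\big)\geq\gamma w^\gamma gs.
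\end{align*}
Let $H=\min\{w/t,1\}$. Since $(g-s)^2+gs\geq\frac34g^2$, we get
$$\dv(HZ)\geq\frac{3\gamma}{4t}f^2w^{-\gamma}\mathbf 1_{\{w<t\}}-C\geq ct^{-1-\gamma}\mathbf 1_{\{w<t\}}-C\quad\text{a.e. in }B_{3/4}\cap\{w>0\}.$$
Multiply by $\chi\zeta(w/\epsilon)$ and integrate by parts. The term containing $D\chi$ is bounded by $C$. By \eqref{point}, the term containing $\zeta'$ is bounded by
$$C\int_{B_{3/4}\cap\{\epsilon\leq w\leq4\epsilon\}}\frac wt\,\frac{|Dw|}\epsilon\,dx\leq\frac Ct\int_{B_{3/4}\cap\{\epsilon\leq w\leq4\epsilon\}}w^{-\gamma}\,dx,$$
which tends to $0$ as $\epsilon\to0$ by Lemma \ref{concave}. Hence $|\{w<t\}\cap B_{1/2}|\leq Ct^{1+\gamma}$ for all $t>0$, which gives \eqref{smallest}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{endpoint}]
Theorem \ref{small} gives $|\{\Theta>t\}\cap B_{1/2}|\leq Ct^{-(1+\gamma)/\gamma}$. In particular $\Theta\in L^q(B_{1/2})$ for some $q>1$, so $D^2u$ is a weak derivative and lies in $L^{q_*,\infty}(B_{1/2})$. By Lemma \ref{grad}(ii), for $r<1/4$ the $r$-neighborhood of $\{Du=0\}\cap B_{1/4}$ is contained in $\{w\leq Cr^\alpha\}\cap B_{1/2}$. Its volume is therefore at most $Cr$. This bounds the $(n-1)$-dimensional measure of $\{Du=0\}\cap B_{1/4}$, and a covering argument gives the local statement.
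\end{proof}

\section{Proof of Theorem \ref{critical}}
\label{sec5}
For $t\geq32$, call $Q\in\mathcal D$ a \emph{$t$-entry} if $Q$ is critical, $Q$ meets $B_{1/2}$, and
$$N(Q)>t\geq N(\widehat Q),$$
where $\widehat Q$ is the parent of $Q$. The parent exists because $N\leq32$ on top cubes. By \eqref{nest}, a $t$-entry satisfies $N(Q)\leq2t$. Different $t$-entries may be nested. The following packing lemma shows that their total volume is nevertheless bounded.

\begin{lem}\label{pack}
To each $t$-entry $Q$ one can assign a cube $W(Q)\in\mathcal W$ that meets $Q^*$ and satisfies
$$cr_Q\leq r_{W(Q)}\leq2r_Q,\qquad N(W(Q))>t/2,$$
with $c>0$ universal. For fixed $t$, each $W\in\mathcal W$ is assigned to at most $C$ entries. In particular, the sum of the volumes of all $t$-entries is at most $C$.
\end{lem}

\begin{proof}
Choose $y\in Q^*\subset B_{3/4}$ with $|Du(y)|>tr_Q$. Apply \eqref{resc} to the rescaling on $\widehat Q$ at level $t$, and recall \eqref{nest}. We obtain a universal $c_1\in(0,1/4)$ such that $|Du-Du(y)|\leq tr_Q/8$ in $B_{c_1r_Q}(y)$. Let $Q'\ni y$ be the cube with $c_1r_Q/4<r_{Q'}\leq c_1r_Q/2$. Then $(Q')^*\subset B_{c_1r_Q}(y)$, and
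$$r_{Q'}+\osc_{(Q')^*}|Du|\leq\frac{tr_Q}8+\frac{tr_Q}4<\frac{7tr_Q}8\leq\inf_{(Q')^*}|Du|.$$
So $Q'$ is regular. Let $W=W(Q)$ be the cube of $\mathcal W$ that contains it.

If $r_W\geq4r_Q$, then $Q^*\subset B_{2r_Q}(y)\subset W^*$, and $Q$ would be regular. Hence $r_W\leq2r_Q$, and $N(W)\geq|Du(y)|/r_W>t/2$. All entries assigned to a given $W$ have size comparable to $r_W$ and lie within distance $Cr_W$ of $W$, so there are boundedly many of them. The last assertion follows because the cubes of $\mathcal W$ are disjoint.
\end{proof}

\begin{proof}[Proof of Theorem \ref{critical}(i)]
Let $t\geq32$ and $E_t=\{\mathcal N>t\}\cap B_{1/2}$. For $x\in E_t$, the largest critical cube $Q\ni x$ with $N(Q)>t$ is a $t$-entry, and all its strict ancestors satisfy $N\leq t$. These cubes cover $E_t$. Fix one of them and put $W=W(Q)$. We claim that
\begin{align}\label{level}
t/4<\mathcal N\leq C_1t\quad\text{on }W
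\end{align}
for a universal $C_1\geq1$.

The lower bound follows from \eqref{NW}. For the upper bound, let $R$ be an ancestor of $W$. Then $R$ meets $Q^*$ and $r_R\geq cr_Q$. If $Q$ has an ancestor $\widetilde Q$ of diameter $8\max\{r_R,r_Q\}$, then $R^*\subset\widetilde Q^*$, and so $N(R)\leq CN(\widetilde Q)\leq Ct$. If it has no such ancestor, then $r_R\geq c$, and $N(R)\leq1/r_R\leq C$. This proves \eqref{level}.

Since $t<N(Q)\leq1/r_Q$, we also have $W\subset B_{1/2+C/t}$. Summing over $Q$ and using Lemma \ref{pack}, we obtain
$$|E_{C_1t}|\leq|E_t|\leq C\big(|E_{t/4}|-|E_{C_1t}|\big)+\frac Ct.$$
Thus $|E_{C_1t}|\leq\theta|E_{t/4}|+1/t$ with $\theta=C/(1+C)<1$. Iteration along a geometric sequence of ratio $4C_1$ gives $|E_t|\leq Ct^{-\sigma}$.
\end{proof}

For part (ii) we need the following contraction property.

\begin{lem}\label{contract}
In the setting of Theorem \ref{main2}, there are $N_0\geq32$ and $m\in\mathbb N$, depending only on $n,\lambda,\Lambda,\gamma$ and $q$, with the following property. Every $Q\in\mathcal D$ with $N(Q)>N_0$ has a partition $\mathcal K(Q)$ into dyadic cubes, each between $1$ and $m$ generations below $Q$, such that
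\begin{align}\label{contr}
\sum_{Q'\in\mathcal K(Q),\ Q'\text{ critical}}|Q'|N(Q')^q\leq\frac34|Q|N(Q)^q.
\end{align}
\end{lem}

\begin{proof}
We prove \eqref{contr} with $1/2$ in place of $3/4$, and with $q=1$ in case (c). This suffices in case (c): since $N(Q')\leq2^mN(Q)$, inequality \eqref{contr} then holds for $q=1+\varepsilon$ as soon as $2^{m\varepsilon}\leq3/2$. This condition fixes $\varepsilon$.

\textbf{Step 1.} Suppose that the statement fails. Then for each $j\geq32$ there are a solution $u_j$ and a cube $Q_j$ with $N(Q_j)>j$ that has no such partition with $m=j$. Let $v_j$ be the rescaling of $u_j$ on $Q_j$ at level $N(Q_j)$. The cube $Q_j$ corresponds to a fixed cube $Q_0$ of diameter $1$ centered at the origin.

By \eqref{resc}, along a subsequence, $v_j\to v$ locally uniformly in $B_1$ and in $C^1(\overline B_{3/4})$. The sources converge uniformly to a polynomial $P$, since their seminorms $[\,\cdot\,]_\gamma$ tend to zero. The operators converge locally uniformly to an operator $F_\infty$. By stability,
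$$|Dv|^\gamma F_\infty(D^2v)=P\quad\text{in }B_1,$$
and the pair $(F_\infty,P)$ belongs to the same case (a), (b) or (c). In particular (E) holds.

For a proper dyadic subcube $R$ of $Q_0$ we have $R^*\subset B_{3/4}$. Put $N_v(R)=r_R^{-1}\sup_{R^*}|Dv|$, and call $R$ \emph{bad} if $\inf_{R^*}|Dv|\leq\osc_{R^*}|Dv|$. Let $R_j\subset Q_j$ be the cube corresponding to $R$. Then $N(R_j)/N(Q_j)\to N_v(R)$. The cube $R_j$ is regular precisely when
$$\frac{r_R}{N(Q_j)}+\osc_{R^*}|Dv_j|<\inf_{R^*}|Dv_j|,$$
so it is regular for large $j$ if $R$ is not bad. We therefore reach a contradiction once we find a finite partition of $Q_0$ into proper dyadic subcubes with
\begin{align}\label{goal}
\sum_{R\text{ bad}}|R|N_v(R)^q<\frac12|Q_0|.
\end{align}
We will use that every bad cube satisfies
\begin{align}\label{bad}
\sup_{R^*}|Dv|\leq2\osc_{R^*}|Dv|.
\end{align}

\textbf{Step 2.} We construct the partition. There are two cases.

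\textbf{Case 1.} $P\equiv0$. By Lemmas \ref{grad}(iii) and \ref{unif}(ii), $v\in C^2(\overline B_{3/4})$. By \eqref{bad}, $N_v(R)\leq4\sup_{R^*}|D^2v|\leq C$ for bad cubes. Let $R_i(x)$ be the cube of the $i$-th generation below $Q_0$ that contains $x$. For the partition into the cubes of this generation, the sum in \eqref{goal} equals
$$\int_{Q_0}N_v(R_i(x))^q\,\mathbf 1_{\{R_i(x)\text{ is bad}\}}\,dx.$$
The integrand is uniformly bounded. It tends to zero as $i\to\infty$ at every point where $Dv\neq0$ or $D^2v=0$. This includes almost every point, because $D^2v=0$ almost everywhere on $\{Dv=0\}$. Hence \eqref{goal} holds for large $i$.

\textbf{Case 2.} $P\not\equiv0$. By Lemma \ref{grad}(ii) and \eqref{bad}, every bad cube satisfies
\begin{align}\label{badb}
|Dv|\leq Cr_R^\alpha\quad\text{on }R^*,\qquad N_v(R)^q\leq Cr_R^{-q/q_*}\leq C|Dv|^{-\gamma q}\quad\text{on }R.
\end{align}
Here we used $1-\alpha=\alpha\gamma=1/q_*$.

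The part of the $r$-neighborhood of $\{P=0\}$ that lies in $B_1$ has volume at most $Cr$; see \cite{Won}. Hence the bad cubes of the $i$-th generation whose closures meet $\{P=0\}$ contribute at most $C2^{-i(1-q/q_*)}$ to the sum in \eqref{goal}. Since $q<q_*$, we can fix $i\geq1$ so that this is less than $|Q_0|/4$. We put into the partition all cubes of this generation whose closures meet $\{P=0\}$.

The closures of the other cubes of the $i$-th generation form a compact subset $\Sigma$ of $\{P\neq0\}$. We have
$$|Dv|^{-\gamma q}\in L^1(\Sigma).$$
In cases (a) and (b) this follows from Theorem \ref{small}, applied in small balls, because $\gamma q<1+\gamma$. In case (c) it follows from Lemma \ref{concave}, because $q=1$ and $P>0$ on $\Sigma$. Subdivide these cubes down to a generation $i'>i$. By \eqref{badb}, the resulting bad cubes contribute at most
$$C\int_{\Sigma\cap\{|Dv|\leq C2^{-i'\alpha}\}}|Dv|^{-\gamma q}\,dx,$$
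which is less than $|Q_0|/4$ for large $i'$. This proves \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{critical}(ii)]
For each $N_0$-entry $Q_e$, define $\mathcal T_0=\{Q_e\}$. Let $\mathcal T_{j+1}$ consist of the critical cubes with $N>N_0$ that belong to $\mathcal K(R)$ for some $R\in\mathcal T_j$, and put $\mathcal T(Q_e)=\bigcup_j\mathcal T_j$. Lemma \ref{contract} gives
\begin{align}\label{tree}
\sum_{R\in\mathcal T(Q_e)}|R|N(R)^q\leq4|Q_e|N(Q_e)^q\leq4(2N_0)^q|Q_e|.
\end{align}

Let $x\in B_{1/2}$, and let $Q\ni x$ be critical with $N(Q)>N_0$. Let $Q_e\supset Q$ be the largest cube such that $N>N_0$ on all the cubes from $Q$ to $Q_e$. Ancestors of critical cubes are critical, so $Q_e$ is an $N_0$-entry. Let $R$ be the smallest cube of $\mathcal T(Q_e)$ that contains $Q$.

The cube of $\mathcal K(R)$ containing $x$ cannot contain $Q$. Otherwise it would lie between $Q$ and $Q_e$, and would be a smaller member of $\mathcal T(Q_e)$ containing $Q$. Hence $Q$ is fewer than $m$ generations below $R$, and $N(Q)\leq2^mN(R)$. We conclude that
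$$\mathcal N^q\leq N_0^q+2^{mq}\sum_{Q_e}\sum_{R\in\mathcal T(Q_e)}N(R)^q\mathbf 1_R\quad\text{in }B_{1/2}.$$
Integrating, and using \eqref{tree} and Lemma \ref{pack}, we obtain
$$\int_{B_{1/2}}\mathcal N^q\,dx\leq C+C\sum_{Q_e}|Q_e|\leq C.\qedhere$$
\end{proof}

\section{Proof of Theorem \ref{counter}}
\label{sec6}
Construct a Cantor set $\Gamma\subset[-1/4,1/4]$ as follows. At stage $j\geq1$, remove from each of the $2^{j-1}$ remaining intervals the concentric open interval of length
$$\ell_j=\tfrac14\,j^{-2}2^{-j}.$$
The removed intervals have total length $\pi^2/48<1/2$, so $|\Gamma|>0$.

Fix a nonzero $\varphi\in C_c^\infty(0,1)$ and put $\tau=(1+\beta)/(1+\gamma)\in(0,1)$. On each interval $(a,a+\ell_j)$ removed at stage $j$, define
$$U(s)=\ell_j^{1+\tau}\varphi\left(\frac{s-a}{\ell_j}\right),$$
and let $U=0$ elsewhere. Then $U\in C^1(\mathbb R)$, and $U=U'=0$ outside the removed intervals. On a removed interval,
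$$h(s):=|U'|^\gamma U''=\ell_j^\beta\,\psi\left(\frac{s-a}{\ell_j}\right),\qquad\psi=|\varphi'|^\gamma\varphi''.$$
We set $h=0$ elsewhere. Since $s\mapsto|s|^\gamma$ is locally $C^\gamma$, the function $\psi$ is $C^\gamma$ with compact support in $(0,1)$. Thus $h$ is a sum of bumps with disjoint supports, each having seminorm $[\,\cdot\,]_\beta$ equal to $[\psi]_\beta$. The bumps vanish near the endpoints of their intervals, and their derivatives of order less than $\beta$ tend to zero uniformly as $j\to\infty$. Hence $h\in C^\beta(\mathbb R)$.

Let $u(x)=U(x_1)$ and $f(x)=h(x_1)$. The equation $|Du|^\gamma\Delta u=f$ holds classically when $x_1$ lies in a removed interval. At all other points $Du=0$ and $f=0$, so both viscosity inequalities hold there as well. Passing to the limit in finite sums of bumps gives $(|U'|^\gamma U')'=(1+\gamma)h$ in the sense of distributions. So $u$ also solves \eqref{pLap} with source $(1+\gamma)f$.

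For each $s\in\Gamma$ and each $j$, some interval removed at stage $j$ lies within distance $2^{-j}$ of $s$. Since $U(s)=U'(s)=0$ and $\tau<1$,
$$\sup_{0<|s'-s|\leq2^{-j}}\frac{|U(s')|}{|s'-s|^2}\geq c\,4^j\ell_j^{1+\tau}\longrightarrow\infty\quad\text{as }j\to\infty.$$
Hence $u$ has no second order expansion at any point with $x_1\in\Gamma$, which proves (i). Finally, for every $\delta>0$,
$$\int_{B_{1/2}\cap\{Du\neq0\}}|D^2u|^\delta\,dx\geq c\sum_{j\geq1}2^{j}\ell_j^{1-(1-\tau)\delta}\geq c\sum_{j\geq1}j^{-2}\,2^{j(1-\tau)\delta}=\infty,$$
which proves (ii). \qed

\end{document}
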